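\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Dlr}{\overleftrightarrow{D}}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\cF}{{\cal F}}

\begin{document}
\title{Transverse Ward-Takahashi Relation to All Orders\\
in Renormalized 4-dimensional QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I derive the renormalized transverse Ward-Takahashi relation for the
fermion-boson vertex in 4-dimensional QED, with its coefficients in closed
form to all orders, for any fermion mass and any covariant gauge. In the
$\MSb$ scheme this relation receives finite corrections, which had been
evaluated only at one loop. I prove that they are ordinary renormalization
constants with the regulator set to $d=2$, and that the curl and
propagator terms keep their tree-level ratio exactly. The coefficients of
the vertex relation are given through three loops, and their one-loop
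values are confirmed by a direct computation. The result extends to the
tensor vertex, where $d=3$ replaces $d=2$, and to non-singlet currents in
QCD.

\noindent PACS number(s): 11.10.Gh; 11.30.-j; 12.20.Ds.
\end{abstract}
\maketitle

\section{Introduction}

Truncations of the Dyson-Schwinger equations rely on exact relations among
Green's functions. The most familiar one is the Ward-Takahashi (WT)
identity \cite{WT},
\begin{equation}
q_\mu\Gamma_V^\mu(p_1,p_2)=S_F^{-1}(p_1)-S_F^{-1}(p_2),\qquad q=p_1-p_2 ,
\label{wt}
\end{equation}
which fixes the divergence of the fermion-boson vertex and keeps its form
under renormalization. The transverse WT relation \cite{Tak} concerns the
curl of the same vertex. He \cite{He} gave its complete momentum-space
form,
\begin{equation}
iq^\mu\Gamma_V^\nu-iq^\nu\Gamma_V^\mu
=S_F^{-1}(p_1)\sigma^{\mu\nu}+\sigma^{\mu\nu}S_F^{-1}(p_2)
+2m\Gamma_T^{\mu\nu}+\varepsilon^{\lambda\mu\nu\rho}M_{\rho\lambda},
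\label{he}
\end{equation}
where
\begin{equation}
M_{\rho\tau}=(p_1+p_2)_\tau\Gamma_{A\rho}(p_1,p_2)
-\int\frac{d^dk}{(2\pi)^d}\,2k_\tau\,\Gamma_{A\rho}(p_1,p_2;k).
\label{M}
\end{equation}
Here $\Gamma_T$ and $\Gamma_A$ are the tensor and axial-vector vertices,
and the integral-term contains the non-local axial-vector vertex with a
Wilson line. Relations of this type are now used to construct models of
the transverse vertex \cite{Qin}.

He \cite{He} and Pennington and Williams \cite{PW} verified
Eq.~(\ref{he}) at one loop for unrenormalized massless vertices in $d$
dimensions. Li and Wang \cite{LW} then showed that the renormalized
4-dimensional relation is modified. Using Bonneau's identities
\cite{Bon}, they established its form to all orders, with five
coefficients defined by pole residues of Green's functions with an
evanescent insertion. They evaluated these coefficients at one loop. To my
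knowledge, neither higher-order values nor a closed expression have been
given.

In this paper I determine all five coefficients to all orders. With every
function renormalized in the $\MSb$ scheme, the vertex relation is
\begin{equation}
iq^\mu\Gamma_V^\nu-iq^\nu\Gamma_V^\mu
=S_F^{-1}(p_1)\sigma^{\mu\nu}+\sigma^{\mu\nu}S_F^{-1}(p_2)
+2\kappa_T\,m\Gamma_T^{\mu\nu}
+\kappa_H\,\varepsilon^{\lambda\mu\nu\rho}M_{\rho\lambda},
\label{main}
\end{equation}
\begin{equation}
\kappa_T=Z_mZ_T\big|_{d=2},\qquad \kappa_H=Z_H\big|_{d=2}.
\label{main2}
\end{equation}
The constants $Z_m$, $Z_T$ and $Z_H$ renormalize the mass, the tensor
current and the twist-two helicity operator with one derivative. No
evanescent insertion has to be computed at any order.

The method is closest to that of Hatta, Rajan and Tanaka \cite{HRT} and
Ahmed, Chen and Czakon \cite{ACC} for the quark and gluon parts of the
trace anomaly. They fix finite trace terms order by order, by requiring
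that the counterterms be pure poles. I use the same requirement, and solve
it to all orders at once by going to the dimension in which the trace of
the unknown counterterms vanishes.

The all-order relation is proved in Sec.~II. Its one-loop terms are
computed independently in Sec.~III, where the three-loop coefficients are
also given. Sec.~IV treats the tensor and axial-vector relations and QCD.
In Sec.~V, I explain why the corrections do not appear in the checks of
Refs.~\cite{He,PW}. The conclusion is in Sec.~VI.

\section{Transverse Ward-Takahashi Relation to All Orders}

I consider QED with one fermion in a covariant gauge, with
$D_\mu=\partial_\mu+ieA_\mu$, $d=4-2\epsilon$ and $a=e^2/16\pi^2$. The
bare mass is $m_0=Z_mm$, and $Z_3$ renormalizes the photon field. All
Green's functions are one-particle irreducible (1PI), have renormalized
external fields and generic off-shell momenta, and are formal power series
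in $a$. An operator $O$ is built from bare fields, and $[O]$ is its
minimally subtracted version. A \emph{pure pole} is a series whose
coefficient at each order in $a$ is a polynomial in $1/\epsilon$ with no
constant term.

Three standard properties of dimensional renormalization \cite{BM} will be
used.
\begin{itemize}
\item[(i)] $[O]-O$ is a sum of local operators of the same dimension as
$O$, polynomial in $m$, with pure-pole coefficients. It is covariant in
$d$ dimensions and has the charge-conjugation parity of $O$.
\item[(ii)] If $O$ is gauge invariant, so are its counterterms. This
follows from the linear Abelian Ward identity. The counterterms may
include operators that vanish by the field equations, and I keep these.
\item[(iii)] The regularized field equations hold in Green's functions,
up to the usual contact terms.
\end{itemize}

Let $\gamma^{\mu_1\cdots\mu_n}$, or $\gamma_{(n)}$ for short, be the
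antisymmetrized product of unit weight, and let
$\sigma^{\mu\nu}=i\gamma^{\mu\nu}$ and
$\Dlr=\overrightarrow D-\overleftarrow D$. The operators needed are
\begin{align}
C^{\mu\nu}&=\partial^\mu j^\nu-\partial^\nu j^\mu,\qquad
j^\mu=\bar\psi\gamma^\mu\psi,\qquad
T^{\mu\nu}=\bar\psi\sigma^{\mu\nu}\psi,\nonumber\\
E^{\mu\nu}&=\bar\psi\sigma^{\mu\nu}(i\slashed D-m_0)\psi
+\bar\psi(-i\overleftarrow{\slashed D}-m_0)\sigma^{\mu\nu}\psi,\nonumber\\
O^{\lambda\mu\nu;\tau}&=\bar\psi\gamma^{\lambda\mu\nu}\Dlr{}^\tau\psi,
\qquad W^{\mu\nu}=g_{\lambda\tau}O^{\lambda\mu\nu;\tau},\qquad
\cF^{\mu\nu}=\frac{\mu^{-\epsilon}e}{16\pi^2}F^{\mu\nu},
\end{align}
where $e$ and $F^{\mu\nu}$ in $\cF$ are renormalized. By (iii), $E$ is
finite, and its fermion vertex is
$S_F^{-1}(p_1)\sigma^{\mu\nu}+\sigma^{\mu\nu}S_F^{-1}(p_2)$. Inserting
$\{\gamma^\lambda,\sigma^{\mu\nu}\}=2i\gamma^{\lambda\mu\nu}$ and
$[\gamma^\lambda,\sigma^{\mu\nu}]
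=2i(g^{\lambda\mu}\gamma^\nu-g^{\lambda\nu}\gamma^\mu)$ into $E$ gives the
bare relation
\begin{equation}
C^{\mu\nu}=E^{\mu\nu}+2m_0T^{\mu\nu}+W^{\mu\nu},
\label{bare}
\end{equation}
which is exact for every $d$.

The function $M_{\rho\tau}$ is the vertex of a local operator. In the
Fourier transform that defines $\Gamma_{A\rho}(p_1,p_2;k)$, Eq.~(5) of
Ref.~\cite{He}, the factor $(p_1+p_2-2k)_\tau$ acts as
$i(\partial^x-\partial^{x'})_\tau$. The integral over $k$ then sets
$x'=x$. The derivative of the Wilson line supplies $-2eA_\tau$, and the
result is $\bar\psi\gamma_\rho\gamma_5\,i\Dlr_\tau\psi$. I define
$\gamma_\rho\gamma_5$ as 't~Hooft and Veltman and Larin do
\cite{HV}, through
$\varepsilon^{\lambda\mu\nu\rho}\gamma_\rho\gamma_5
=-i\gamma^{\lambda\mu\nu}$, with minimal subtraction only. The
renormalized term $\varepsilon^{\lambda\mu\nu\rho}M_{\rho\lambda}$ is then
the vertex of
\begin{equation}
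\overline W^{\mu\nu}
=\lim_{d\to4}\,g_{\lambda\tau}[O^{\lambda\mu\nu;\tau}].
\label{Wbar}
\end{equation}
Subtraction does not commute with the $d$-dimensional trace, so
$\overline W$ differs from $[W]$. The task is to find this difference.

The two currents in Eq.~(\ref{bare}) renormalize as
\begin{equation}
j^\mu=[j^\mu]+\frac{Z_3-1}{a}\,\partial_\nu\cF^{\nu\mu},\qquad
T^{\mu\nu}=Z_T[T^{\mu\nu}]+z_T\,m\cF^{\mu\nu}.
\label{jT}
\end{equation}
The first equation follows from the finiteness of Maxwell's equation
\cite{CMW}. The second follows from (i) and (ii), with $z_T$ a pure pole.
Introduce the five finite operators
\begin{equation}
B_i=\big([C],\;E,\;m[T],\;\Box\cF,\;m^2\cF\big).
\end{equation}
Eqs.~(\ref{bare}) and (\ref{jT}) and the Bianchi identity give
\begin{equation}
W=\sum_iw_iB_i,\qquad
w_i=\Big(1,\;-1,\;-2Z_mZ_T,\;\frac{Z_3-1}{a},\;-2Z_mz_T\Big).
\label{w}
\end{equation}
At each order in $a$, every $w_i$ is a polynomial in $1/\epsilon$.

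\medskip\noindent\textbf{Lemma.} \emph{To all orders,}
\begin{equation}
[O^{\lambda\mu\nu;\tau}]=Z_H^{-1}O^{\lambda\mu\nu;\tau}
+\Omega^{\lambda\mu\nu\tau}
+g^{\tau\lambda}X^{\mu\nu}+g^{\tau\mu}X^{\nu\lambda}
+g^{\tau\nu}X^{\lambda\mu}.
\label{lemma}
\end{equation}
\emph{Here $\Omega$ is totally antisymmetric, $X=\sum_ix_iB_i$ with pure
poles $x_i$, and $Z_H$ is the $\MSb$ constant of the twist-two helicity
operator with one derivative.}

\medskip\noindent\emph{Proof.} Under charge conjugation,
$\bar\psi\gamma_{(n)}\psi$ acquires the sign $(-1)^{n(n+1)/2}$. A factor
$\Dlr$ reverses this sign, and $F$ is odd. Hence $O$ is odd. By (i) and
(ii), its counterterms are built from the metric and from
\[
m\bar\psi\gamma_{(n)}\psi,\quad
\partial(\bar\psi\gamma_{(n)}\psi),\quad
\bar\psi\gamma_{(n)}\Dlr\psi,\quad
\partial\partial F,\quad m\partial F,\quad m^2F .
\]
They are antisymmetric in $\lambda\mu\nu$.

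Consider first a term in which no metric carries free indices. If all four
free indices are on $\gamma_{(n)}$, the term belongs to $\Omega$. If a
bilinear has one free index on its derivative, then $n=3$. The operator
$\partial(\bar\psi\gamma_{(3)}\psi)$ is even and is excluded, which leaves
$O$ with permuted indices. After antisymmetrization in $\lambda\mu\nu$,
this is a combination of $O^{\lambda\mu\nu;\tau}$ and a totally
antisymmetric tensor. The only photon operator with four free indices is
$\partial\partial F$. It vanishes when three of them are antisymmetrized,
because derivatives commute and $F$ obeys the Bianchi identity.

In every other term a metric joins $\tau$ to one of $\lambda,\mu,\nu$. The
remaining factor $X$ is an odd antisymmetric tensor of rank two. The
operators $\bar\psi\gamma^{[\mu}\Dlr{}^{\nu]}\psi$ and
$\partial_\lambda(\bar\psi\gamma^{\lambda\mu\nu}\psi)$ are even. Thus $X$
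is a pure-pole combination of $C$, $W$, $mT$, $\Box\cF$ and $m^2\cF$. By
Eqs.~(\ref{jT}) and (\ref{w}), each of these is a combination of the $B_i$
with coefficients polynomial in $1/\epsilon$. The $x_i$ are therefore pure
poles.

Finally, contract Eq.~(\ref{lemma}) with $n_\lambda u_\mu v_\nu n_\tau$,
where $n^2=n\cdot u=n\cdot v=0$. Both $\Omega$ and $X$ drop out. What
remains is the multiplicative renormalization of
$\bar\psi\slashed n\gamma_5\,n\cdot\Dlr\psi$ in the above prescription for
$\gamma_5$. This identifies $Z_H$. $\blacksquare$

\medskip\noindent\textbf{Theorem.} \emph{In four dimensions, to all orders
and for any mass and covariant gauge,}
\begin{equation}
[C^{\mu\nu}]=E^{\mu\nu}+2\kappa_T\,m[T^{\mu\nu}]
+\kappa_H\overline W^{\mu\nu}
+\kappa_F\Box\cF^{\mu\nu}+2\kappa_Mm^2\cF^{\mu\nu},
\label{thm}
\end{equation}
\emph{where}
\begin{equation}
\big(\kappa_H,\;\kappa_T,\;\kappa_F,\;\kappa_M\big)
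=\Big(Z_H,\;Z_mZ_T,\;\frac{1-Z_3}{a},\;Z_mz_T\Big)\Big|_{\epsilon=1}.
\label{kappa}
\end{equation}

\noindent\emph{Proof.} Contract Eq.~(\ref{lemma}) with $g_{\lambda\tau}$.
The tensor $\Omega$ drops out, and the last three terms give
$(d-2)X^{\mu\nu}$. With Eq.~(\ref{w}),
\begin{equation}
g_{\lambda\tau}[O^{\lambda\mu\nu;\tau}]
=\sum_ic_i(\epsilon)B_i^{\mu\nu},\qquad
c_i(\epsilon)=Z_H^{-1}w_i+2(1-\epsilon)\,x_i .
\label{ci}
\end{equation}
Since $x_i$ is a pure pole, $c_i$ has no positive power of $\epsilon$. At
each order in $a$ it is a polynomial in $1/\epsilon$.

The $c_i$ have no poles either. The left-hand side of Eq.~(\ref{ci}) is
the trace of a finite tensor and is finite. Take its 1PI fermion two-point
function, to which $B_4$ and $B_5$ do not contribute. Suppose that
$c_1,c_2,c_3$ are pole-free below order $a^L$. The poles at order $a^L$
are then those of the order-$a^L$ terms of $c_1,c_2,c_3$, multiplied by the
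tree vertices
\[
i(q^\mu\gamma^\nu-q^\nu\gamma^\mu),\qquad
(\slashed p_1-m)\sigma^{\mu\nu}+\sigma^{\mu\nu}(\slashed p_2-m),\qquad
m\sigma^{\mu\nu}.
\]
These are linearly independent. (The $c_i$ do not depend on $m$, so one
may take $m\neq0$.) By induction, $c_1,c_2,c_3$ have no poles. The
one-photon function then shows that $-c_4q^2+c_5m^2$ is finite, so $c_4$
and $c_5$ have none.

A polynomial in $1/\epsilon$ without poles is constant, and may be
evaluated at any $\epsilon$. At $\epsilon=1$ the unknown $x_i$ disappear
from Eq.~(\ref{ci}), and
\begin{equation}
c_i=Z_H^{-1}w_i\big|_{\epsilon=1}.
\end{equation}
Letting $d\to4$ in the Green's functions of Eq.~(\ref{ci}) and multiplying
by $\kappa_H$ gives Eq.~(\ref{thm}). $\blacksquare$

\medskip
The value $\epsilon=1$ is substituted only into polynomials in
$1/\epsilon$. No Feynman integral is evaluated in two dimensions. The 1PI
fermion two-point function of Eq.~(\ref{thm}) is Eq.~(\ref{main}). In the
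notation of Eq.~(25) of Ref.~\cite{LW}, the theorem states that $b=0$
exactly, $1-c=\kappa_H$ and $1-f=\kappa_T$, while $r$ and $s$ are fixed by
$\kappa_F$ and $\kappa_M$.

Write $da/d\ln\mu^2=-a(\epsilon+\beta)$ and $\gamma=d\ln Z/d\ln\mu^2$ for
each multiplicative constant $Z$. Integrating gives
$\ln Z=-\int_0^a da'\,\gamma/[a'(\epsilon+\beta)]$. Hence
\begin{equation}
\kappa_H=\exp\Big[-\int_0^a\frac{da'}{a'}\frac{\gamma_H}{1+\beta}\Big],
\qquad
\kappa_T=\exp\Big[-\int_0^a\frac{da'}{a'}
\frac{\gamma_m+\gamma_T}{1+\beta}\Big].
\label{closed}
\end{equation}
Since $\gamma_3=-\beta$, one also has
\begin{equation}
1-a\kappa_F=\exp\Big[\int_0^a\frac{da'}{a'}\frac{\beta}{1+\beta}\Big].
\label{closedF}
\end{equation}
These expressions are manifestly gauge independent, and $L$-loop anomalous
dimensions determine them through $L$ loops.

\section{Computing the Coefficients to Three-Loop Order}

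I first compute the one-loop corrections without using the theorem. Split
the metric into its 4-dimensional and $(d-4)$-dimensional parts,
$g=\bar g+\hat g$, with $\hat g^\lambda{}_\lambda=-2\epsilon$. Take
$\mu$, $\nu$ and all external momenta in four dimensions. Minimal
subtraction of Eq.~(\ref{bare}) gives
\begin{equation}
[C]=E+2m[T]+\overline W+[\hat W],\qquad
\hat W^{\mu\nu}=\hat g_{\lambda\tau}O^{\lambda\mu\nu;\tau}.
\label{split}
\end{equation}
With $\sigma\equiv\sigma^{\mu\nu}$ and $P=p_1+p_2$, the tree vertices of
$W$ and $C$ are
\begin{equation}
W_t=-\tfrac12\{\slashed P,\sigma\},\qquad
C_t=\tfrac12[\slashed q,\sigma],\qquad
\slashed p_1\sigma+\sigma\slashed p_2=C_t-W_t .
\end{equation}
For fermion momenta $k_i=p_i-k$, the operator $\hat W$ has the vertex
$V=2\sigma\hat{\slashed k}$. Its vertex with one photon is
$2e\sigma\hat\gamma^\alpha$. Let
$\int_k=-ie^2\mu^{2\epsilon}\int d^dk/(2\pi)^d$. Only the poles
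\begin{equation}
\int_l\frac1{(l^2-\Delta)^2}\simeq\frac a\epsilon,\qquad
\int_l\frac{l^\alpha l^\beta}{(l^2-\Delta)^3}\simeq
\frac{a}{4\epsilon}\,g^{\alpha\beta}
\end{equation}
are needed, because each term is multiplied by $\hat g^\lambda{}_\lambda$.

In the Feynman gauge the vertex graph is
\begin{align}
\int_k\frac{\gamma^\alpha(\slashed k_1+m)V(\slashed k_2+m)\gamma_\alpha}
{k^2(k_1^2-m^2)(k_2^2-m^2)}
&=a\,\gamma^\alpha\Big[\big(\slashed p_1-\tfrac13\slashed P+m\big)\sigma
+\sigma\big(\slashed p_2-\tfrac13\slashed P+m\big)\Big]\gamma_\alpha
\nonumber\\
&=a\,\gamma^\alpha\big[-\tfrac13W_t+C_t+2m\sigma\big]\gamma_\alpha
=a\big(-\tfrac23W_t-2C_t\big).
\label{g1}
\end{align}
The factor $1/3$ is the mean of a Feynman parameter, and the last step
uses $\gamma^\alpha\gamma_{(n)}\gamma_\alpha=(-1)^n(4-2n)\gamma_{(n)}$.
The two graphs with the photon emitted from the operator give
\begin{align}
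2\int_k\frac1{k^2}\Big[
\frac{\hat\gamma_\alpha(\slashed k_1+m)\sigma\hat\gamma^\alpha}{k_1^2-m^2}
+\frac{\sigma\hat\gamma^\alpha(\slashed k_2+m)\hat\gamma_\alpha}{k_2^2-m^2}
\Big]
&=a(2\slashed p_1-4m)\sigma+a\,\sigma(2\slashed p_2-4m)\nonumber\\
&=a\,(2C_t-2W_t-8m\sigma).
\label{g2}
\end{align}
In a general gauge, put $U_1=(\slashed p_1-m)(\slashed k_1-m)^{-1}$ and
$U_2=(\slashed k_2-m)^{-1}(\slashed p_2-m)$. The additional terms of the
three graphs sum to $(\xi-1)\int_k(U_1VU_2-V)/k^4$. The second part is odd
in $k$. The first converges and contains $\hat{\slashed k}$, so it
vanishes at $d=4$. In every gauge, therefore, the fermion vertex of
$[\hat W]$ is
\begin{equation}
-\tfrac83\,a\,W_t-8a\,m\sigma+O(a^2).
\label{oneloop}
\end{equation}
The curl has cancelled between Eqs.~(\ref{g1}) and (\ref{g2}).

The closed fermion loop gives the one-photon function of $\hat W$,
\begin{equation}
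8ieF^{\mu\nu}\int\frac{d^dl}{(2\pi)^d}
\frac{\hat l^2}{(l^2-m^2)((l+q)^2-m^2)}
=8\Big(m^2-\frac{q^2}6\Big)\cF^{\mu\nu}.
\label{photon}
\end{equation}
This agrees with Eq.~(19) of Ref.~\cite{LW}, where the charge has the
opposite sign. The same loop with the vertex $\sigma$ gives
$z_T=4/\epsilon+O(a)$.

The other one-loop constants are
\[
Z_H=1-\frac{8a}{3\epsilon},\qquad Z_mZ_T=1-\frac{4a}{\epsilon},\qquad
Z_3=1-\frac{4a}{3\epsilon}.
\]
The theorem thus predicts $\kappa_H=1-8a/3$, $\kappa_T=1-4a$,
$\kappa_F=4/3$, $\kappa_M=4$ and no correction to the curl. All five
predictions agree with Eqs.~(\ref{split}), (\ref{oneloop}) and
(\ref{photon}).

The method can also be tested at two loops. For the quark part of the
energy-momentum tensor, the trace factor is $d$ instead of $d-2$, so the
constants must be taken at $\epsilon=2$. Let
$\gamma=\gamma_0a+\gamma_1a^2+\cdots$ be the twist-two anomalous
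dimension, and $\beta=\beta_0a+\beta_1a^2+\cdots$. Without quark-gluon
mixing, the coefficient of $m\bar\psi\psi$ in the trace should be
\[
Z^{-1}\big|_{\epsilon=2}=1+\tfrac12\gamma_0a
+\tfrac18(2\gamma_1+\gamma_0^2-\beta_0\gamma_0)a^2+\cdots .
\]
This is the result of Eqs.~(2.27) and (2.34) of Ref.~\cite{ACC}, with
$\gamma_{11}=0$ and $\gamma_{33}=-\gamma$.

Through three loops, each exponent in Eqs.~(\ref{closed}) and
(\ref{closedF}) has the expansion
\begin{equation}
-\gamma_0a-\tfrac12(\gamma_1-\beta_0\gamma_0)a^2
-\tfrac13\big[\gamma_2-\beta_0\gamma_1+(\beta_0^2-\beta_1)\gamma_0\big]a^3 .
\label{exp}
\end{equation}
The published results collected in the Appendix give, for QED,
\begin{align}
\beta&=-\tfrac43a-4a^2+\tfrac{62}9a^3,\nonumber\\
\gamma_m+\gamma_T&=4a-\tfrac{128}9a^2+\tfrac{2260}{27}a^3,\nonumber\\
\gamma_H&=\tfrac83a-\tfrac{32}3a^2
+\big(\tfrac{256}3\zeta_3-\tfrac{2008}{81}\big)a^3 .
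\end{align}
With $a=\alpha/4\pi$, I obtain
\begin{align}
\kappa_H&=1-\frac83a+\frac{64}9a^2
-\Big(\frac{1160}{243}+\frac{256}9\zeta_3\Big)a^3+O(a^4),\nonumber\\
\kappa_T&=1-4a+\frac{112}9a^2-\frac{4676}{81}a^3+O(a^4),\nonumber\\
\kappa_F&=\frac43+2a-\frac{38}{27}a^2+O(a^3).
\label{three}
\end{align}
The series for $\kappa_F$ starts at one loop, so it too is a three-loop
result. I have evaluated $\kappa_M$ only at leading order. It does not
enter the vertex relation (\ref{main}).

\section{Tensor and Axial-Vector Relations, and QCD}

For the tensor vertex, define
\begin{align}
C^{\mu\nu\rho}&=\partial^\mu T^{\nu\rho}+\partial^\nu T^{\rho\mu}
+\partial^\rho T^{\mu\nu},\nonumber\\
E^{\mu\nu\rho}&=\bar\psi\gamma^{\mu\nu\rho}(i\slashed D-m_0)\psi
-\bar\psi(-i\overleftarrow{\slashed D}-m_0)\gamma^{\mu\nu\rho}\psi,
\nonumber\\
O^{\lambda\mu\nu\rho;\tau}
&=\bar\psi\gamma^{\lambda\mu\nu\rho}\,i\Dlr{}^\tau\psi .
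\end{align}
The Clifford algebra gives the bare relation
$C^{\mu\nu\rho}=E^{\mu\nu\rho}+W^{\mu\nu\rho}$, with
$W^{\mu\nu\rho}=g_{\lambda\tau}O^{\lambda\mu\nu\rho;\tau}$. In four
dimensions $W^{\mu\nu\rho}$ is the dual of the pseudoscalar analogue of
Eq.~(\ref{M}).

The new operator $O$ is again odd under charge conjugation. The
enumeration in the lemma leaves a multiplicative constant $Z_4^{-1}$, a
totally antisymmetric tensor, and a metric times an odd antisymmetric
tensor $X$ of rank three. The bilinears $m\bar\psi\gamma_{(3)}\psi$,
$\partial(\bar\psi\gamma_{(4)}\psi)$ and $\bar\psi\gamma_{(2)}\Dlr\psi$
are even, and $m\partial^{[\mu}F^{\nu\rho]}=0$. Hence $X$ is a pure-pole
combination of $[C^{\mu\nu\rho}]$ and $E^{\mu\nu\rho}$. The trace now
produces the factor $d-3=1-2\epsilon$, and the proof of the theorem yields
\begin{equation}
Z_T\big|_{\epsilon=1/2}\,[C^{\mu\nu\rho}]
=E^{\mu\nu\rho}+Z_4\big|_{\epsilon=1/2}\,\overline W^{\mu\nu\rho}
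\label{tensor}
\end{equation}
to all orders, with $\overline W$ defined as in Eq.~(\ref{Wbar}). There
are no photon terms. In QED,
\[
Z_T\big|_{\epsilon=1/2}=1-2a+\tfrac{211}{18}a^2+\cdots,\qquad
Z_4\big|_{\epsilon=1/2}=1-\tfrac{10}3a+\cdots .
\]
The second value follows from the analogues of Eqs.~(\ref{g1}) and
(\ref{g2}), which are $-\frac43aW_t$ and $2a(C_t-W_t)$. The term $2aC_t$
independently confirms the one-loop term of the first value.

The axial-vector relation is the dual of
\begin{equation}
\bar\psi\sigma^{\mu\nu}(i\slashed D-m_0)\psi
-\bar\psi(-i\overleftarrow{\slashed D}-m_0)\sigma^{\mu\nu}\psi
=\bar\psi(\gamma^\nu\Dlr{}^\mu-\gamma^\mu\Dlr{}^\nu)\psi
-\partial_\lambda(\bar\psi\gamma^{\lambda\mu\nu}\psi).
\end{equation}
On the right-hand side the only contraction is with an external momentum,
which commutes with minimal subtraction. This relation therefore holds for
the $\MSb$ operators with unit coefficients, in agreement with the absence
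of an anomaly reported in Refs.~\cite{Sun,LW}. Its axial current is the
minimally subtracted one, without Larin's finite factor \cite{HV}.

Now consider colour-singlet currents in QCD, with degenerate quarks and a
traceless diagonal flavour matrix. Counterterms that are not gauge
invariant are BRS exact or vanish by the field equations \cite{JL}. With
non-singlet flavour, the former have dimension at least five. At dimension
four the latter are the gauge-invariant bilinears already kept. Purely
gluonic operators are excluded by flavour. The proof thus applies
unchanged, without the $\cF$ terms, and Eqs.~(\ref{main}),
(\ref{closed}) and (\ref{tensor}) hold with the QCD constants. For three
colours, $n_f$ flavours and $a=\alpha_s/4\pi$,
\begin{align}
\kappa_H&=1-\frac{32}9a-\Big(\frac{1960}{243}-\frac{80}{81}n_f\Big)a^2
-\big(133.5-26.88\,n_f-0.629\,n_f^2\big)a^3+\cdots,\nonumber\\
\kappa_T&=1-\frac{16}3a-\Big(\frac{92}9-\frac8{27}n_f\Big)a^2
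-\big(153.2-40.28\,n_f-0.856\,n_f^2\big)a^3+\cdots .
\end{align}

\section{Why is no additional piece seen in $d$ dimensions?}

In the one-loop checks of Refs.~\cite{He,PW}, the matrix
$\varepsilon^{\lambda\mu\nu\rho}\gamma_\rho\gamma_5$ is replaced by
$-\frac12\{\gamma^\lambda,\sigma^{\mu\nu}\}$, and $\lambda$ is then summed
over $d$ dimensions. What is checked in this way is Eq.~(\ref{bare}). That
equation is exact, so He is right that it needs no term proportional to
$d-4$. As Li and Wang observed \cite{LW}, this reading absorbs the
corrections into the last term of the relation.

The theorem gives the absorbed piece to all orders:
\begin{equation}
[W]-\overline W=(\kappa_H-1)\overline W+2(\kappa_T-1)\,m[T]
+\kappa_F\Box\cF+2\kappa_Mm^2\cF .
\label{diff}
\end{equation}
It is non-zero even for massless fermions. One must therefore choose
between two definitions of the last term in Eq.~(\ref{he}). If it is
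defined as $[W]$, the relation has unit coefficients, but that term is no
longer the dual of the minimally subtracted axial-vector function
$M_{\rho\lambda}$. If it is defined through that function, as its notation
suggests, the correct relation is Eq.~(\ref{main}).

The coefficients thus depend on the renormalization scheme, as stressed in
Ref.~\cite{LW}. Eq.~(\ref{kappa}) fixes them in the $\MSb$ scheme. In any
other scheme they follow from the finite conversion of the individual
operators.

\section{Conclusion and Remark}

The renormalized transverse WT relation in four dimensions is the bare
relation, rewritten in terms of renormalized operators, with each
renormalization constant evaluated at $d=2$. This determines its
coefficients to all orders for any mass and covariant gauge. The curl and
propagator terms keep their tree-level ratio, while the tensor term and
the integral-term acquire the factors in Eq.~(\ref{closed}). These factors
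are now known through three loops in QED and for non-singlet currents in
QCD. The tensor relation obeys the same rule at $d=3$.

The results are statements of perturbation theory, with the integral over
$k$ in Eq.~(\ref{M}) performed before the regulator is removed. They do
not turn the transverse relations into a closed system, since
$M_{\rho\tau}$ remains an independent Green's function. They give the
relation that this function must satisfy when it is computed or modelled
together with the renormalized propagator and vertices.

\section*{Appendix}

Let $t=T_Fn_f$. QED corresponds to $C_F=t=1$ and $C_A=0$. The
$\beta$ function has $\beta_0=\frac{11}3C_A-\frac43t$ and
$\beta_1=\frac{34}3C_A^2-\frac{20}3C_At-4C_Ft$, and in QED
$\beta_2=\frac{62}9$ \cite{RVL}. The mass \cite{RVL} and tensor
\cite{Gra} anomalous dimensions are
\begin{align}
\frac{\gamma_m}{C_F}={}&3a
+\big(\tfrac{97}6C_A+\tfrac32C_F-\tfrac{10}3t\big)a^2
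+\big[\tfrac{11413}{108}C_A^2-\tfrac{129}4C_AC_F+\tfrac{129}2C_F^2
\nonumber\\
&-\tfrac{556}{27}C_At-46C_Ft-\tfrac{140}{27}t^2
+48\zeta_3(C_F-C_A)t\big]a^3,\\
\frac{\gamma_T}{C_F}={}&a+\tfrac1{18}(257C_A-171C_F-52t)a^2
+\big[\tfrac1{108}(13639C_A^2-20469C_AC_F+6570C_F^2\nonumber\\
&-4016C_At+1176C_Ft-144t^2)\nonumber\\
&-8\zeta_3(5C_A^2-14C_AC_F+8C_F^2+2C_At-2C_Ft)\big]a^3 .
\end{align}

Three published inputs give $\gamma_H$. The first is the second moment of
the unpolarized non-singlet anomalous dimension \cite{LRV},
\begin{align}
\frac{\gamma^+_{\rm ns}}{C_F}={}&\tfrac83a
+\tfrac1{27}(376C_A-112C_F-128t)a^2
+\big[\tfrac1{243}(20920C_A^2-8528C_AC_F-560C_F^2\nonumber\\
&-6256C_At-6824C_Ft-896t^2)
+\tfrac{64}3\zeta_3(C_A-C_F)(C_A-2C_F-2t)\big]a^3 .
\end{align}
It also governs the non-singlet helicity operator once that operator is
multiplied by the finite factor $z$ which restores chiral symmetry
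\cite{MSN,MVV}.

The second input is this factor. Taking the second moment of the kernels
of Ref.~\cite{MSN}, in the combination for the quark-minus-antiquark
helicity distribution, gives
\begin{equation}
z=1-\tfrac43C_Fa+\tfrac1{27}C_F(44C_F-61C_A+20t)a^2+O(a^3).
\end{equation}

The third input comes from the three-loop graphs in which the operator
lies on a closed fermion loop. Eq.~(24) of Ref.~\cite{MVV} at $N=2$ gives
$\Delta P_{\rm ns}^{(2)s}=-\frac{32}3\delta$, where
$\delta=n_fd^{abc}d_{abc}/n_c$. One has $\delta=1$ in QED, while the term
is absent for non-singlet currents.

Together these inputs yield
$\gamma_H=\gamma^+_{\rm ns}-\beta\,a\,d\ln z/da+\frac{32}3\delta\,a^3$
through three loops, that is,
\begin{align}
\gamma_H={}&\tfrac83C_Fa+\tfrac1{27}C_F(508C_A-112C_F-176t)a^2\nonumber\\
&+\big[\tfrac1{243}C_F(28618C_A^2-9848C_AC_F-560C_F^2
-11200C_At-7640C_Ft-416t^2)\nonumber\\
&\quad+\tfrac{64}3\zeta_3C_F(C_A-C_F)(C_A-2C_F-2t)
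+\tfrac{32}3\delta\big]a^3 .
\end{align}

\begin{thebibliography}{99}
\bibitem{WT} J.C.~Ward, Phys. Rev. {\bf 78}, 182 (1950); Y.~Takahashi,
Nuovo Cim. {\bf 6}, 371 (1957).
\bibitem{Tak} Y.~Takahashi, Alberta preprint Print-85-0421 (1985);
K.-I.~Kondo, Int. J. Mod. Phys. A {\bf 12}, 5651 (1997); H.-X.~He,
F.C.~Khanna and Y.~Takahashi, Phys. Lett. B {\bf 480}, 222 (2000).
\bibitem{He} H.-X.~He, \emph{Transverse Ward-Takahashi relation for the
fermion-boson vertex function in 4-dimensional QED} (2006); Int. J. Mod.
Phys. A {\bf 22}, 2119 (2007).
\bibitem{Qin} S.-X.~Qin, L.~Chang, Y.-X.~Liu, C.D.~Roberts and
S.M.~Schmidt, arXiv:1302.3276; L.~Albino \emph{et al.}, arXiv:1812.02280.
\bibitem{PW} M.R.~Pennington and R.~Williams, J. Phys. G {\bf 32}, 2219
(2006), hep-ph/0511254.
\bibitem{LW} Y.-D.~Li and Q.~Wang, \emph{Beyond symmetries: anomalies in
transverse Ward-Takahashi identities}, arXiv:2001.00128.
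\bibitem{Bon} G.~Bonneau, Nucl. Phys. B {\bf 167}, 261 (1980);
{\bf 171}, 477 (1980).
\bibitem{HRT} Y.~Hatta, A.~Rajan and K.~Tanaka, arXiv:1810.05116;
K.~Tanaka, arXiv:1811.07879.
\bibitem{ACC} T.~Ahmed, L.~Chen and M.~Czakon, arXiv:2208.01441.
\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun. Math. Phys.
{\bf 52}, 11 (1977); J.C.~Collins, \emph{Renormalization} (Cambridge
University Press, 1984).
\bibitem{HV} G.~'t~Hooft and M.~Veltman, Nucl. Phys. B {\bf 44}, 189
(1972); S.A.~Larin, Phys. Lett. B {\bf 303}, 113 (1993).
\bibitem{CMW} J.C.~Collins, A.V.~Manohar and M.B.~Wise, Phys. Rev. D
{\bf 73}, 105019 (2006).
\bibitem{Sun} W.-M.~Sun \emph{et al.}, hep-ph/0305197.
\bibitem{JL} S.D.~Joglekar and B.W.~Lee, Ann. Phys. {\bf 97}, 160 (1976).
\bibitem{RVL} T.~van Ritbergen, J.A.M.~Vermaseren and S.A.~Larin, Phys.
Lett. B {\bf 400}, 379 (1997); J.A.M.~Vermaseren, S.A.~Larin and
T.~van Ritbergen, Phys. Lett. B {\bf 405}, 327 (1997).
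\bibitem{Gra} J.A.~Gracey, Phys. Lett. B {\bf 488}, 175 (2000).
\bibitem{LRV} S.A.~Larin, T.~van Ritbergen and J.A.M.~Vermaseren, Nucl.
Phys. B {\bf 427}, 41 (1994).
\bibitem{MSN} Y.~Matiounine, J.~Smith and W.L.~van Neerven, Phys. Rev. D
{\bf 58}, 076002 (1998).
\bibitem{MVV} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, arXiv:1506.04517.
\end{thebibliography}

\end{document}
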